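\documentclass{amsart}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsfonts,amsthm,amsmath,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}

\newcommand{\Sq}{\mathcal{S}_q}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hk}{\widehat{k}}

\tikzset{blk/.style={very thick}, grn/.style={very thick,ForestGreen},
 jw/.style={draw,very thick,fill=white,inner sep=3pt}}

\newcommand{\apart}{\begin{tikzpicture}[baseline=-.5ex]
\draw[blk] (0,-1)--(0,1); \draw[grn] (.9,-1)--(.9,1);
\node[jw] at (0,0) {$n-1$};
\end{tikzpicture}}

\newcommand{\merged}{\begin{tikzpicture}[baseline=-.5ex]
\draw[blk] (0,-1)--(0,1); \draw[grn] (.9,-1)--(.9,1);
\node[jw,minimum width=1.5cm] at (.45,0) {$2n-1$};
\end{tikzpicture}}

\newcommand{\ringed}{\begin{tikzpicture}[baseline=-.5ex]
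\draw[thick] (1.4,.4) arc (0:180:.95 and .22);
\draw[line width=5pt,white] (0,.45)--(0,.8) (.9,.45)--(.9,.8);
\draw[blk] (0,-1)--(0,1); \draw[grn] (.9,-1)--(.9,1);
\draw[line width=4pt,white] (-.5,.4) arc (180:360:.95 and .22);
\draw[thick] (-.5,.4) arc (180:360:.95 and .22);
\node[jw] at (0,-.45) {$n-1$};
\node[right] at (1.4,.4) {$p$};
\end{tikzpicture}}

\title{Steinberg skein identities from an encircling loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Steinberg skein identities of Higgins and Tambe. At a root of unity, the Jones-Wenzl projector $JW_{2n-1}$ is a loop around $2n-1$ strands, threaded by a polynomial. Placing this loop around $JW_{n-1}$ and a Frobenius strand, and evaluating the result in two ways, gives the identities for knots and arcs at once. The same argument yields the identities for all $JW_{n-1+kn}$, and from these we recover the Chebyshev-Frobenius homomorphism.
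\end{abstract}

\maketitle

\section{Introduction}

At a root of unity $q$, the Kauffman bracket skein module $\Sq(M)$ of an oriented $3$-manifold contains two kinds of distinguished elements. Jones-Wenzl projectors come from tilting modules of $U_q(sl_2)$. Knots threaded by a Chebyshev polynomial, which appear in the homomorphism of Bonahon-Wong \cite{BW16}, behave like strands colored by the Frobenius twist $Fr(V)$ of the defining representation. Higgins and Tambe \cite{HT25} discovered skein identities connecting the two kinds, modeled on the Steinberg formula $V_{n-1}\otimes Fr(V_k)\cong V_{n-1+kn}$ of \cite{AW92}.

Their proof, which is the only earlier one we know, starts from an expansion of $JW_{2n-1}$ into $2n-1$ terms due to Martin and Spencer \cite{MS22}. They close each term along the knot, rewrite it using two recoupling lemmas, sum a telescoping series, and recognize the answer through Chebyshev polynomials of the second kind.

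We show that no expansion of the projector is needed. Our proof rests on two elementary facts: a loop around a bundle of strands acts triangularly with respect to the number of through strands, and a Frobenius strand passes through any other strand at the cost of a sign. Both are proved below in a few lines.

\subsection{Main results}

Throughout, $q\in\mathbb{C}$ is any root of unity and $n$ is the order of $q^2$. Equivalently, $n\geq 1$ is minimal with $q^n=\pm1$. We write $K^{[T_n]}$ for a framed knot $K$ threaded by the Chebyshev polynomial $T_n$. The following is \cite[Theorem 1.1]{HT25}.

\begin{theorem}[Theorem \ref{first}]\label{intro first}
In $\Sq(M)$, for every oriented $3$-manifold $M$, we have the local identities
\[
\begin{tikzpicture}[baseline=-.5ex]
\draw[blk] (0,-1)--(0,1);
\draw[blk,rounded corners=7pt] (.8,-.75) rectangle (1.4,.75);
\draw (1.1,0) circle (.07);
\node[jw] at (0,0) {$n-1$};
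\node[above] at (1.1,.75) {$T_n$};
\end{tikzpicture}
\;=\;
\begin{tikzpicture}[baseline=-.5ex]
\draw[blk] (-.3,-1)--(-.3,1);
\draw[blk,rounded corners=7pt] (.35,-.75) rectangle (1.25,.75);
\draw (.95,0) circle (.07);
\node[jw] at (0,0) {$2n-1$};
\node[above] at (.8,.75) {$n$};
\end{tikzpicture}
\qquad\text{and}\qquad
\begin{tikzpicture}[baseline=-.5ex]
\draw[blk] (0,-1)--(0,1) (.9,-.85)--(.9,.85);
\node[jw] at (0,0) {$n-1$};
\node[jw,minimum width=.5cm] at (.9,.85) {};
\node[jw,minimum width=.5cm] at (.9,-.85) {};
\node[right] at (.9,0) {$n$};
\end{tikzpicture}
\;=\;
\begin{tikzpicture}[baseline=-.5ex]
\draw[blk] (-.3,-1)--(-.3,1) (.35,-.85)--(.35,.85);
\node[jw] at (0,0) {$2n-1$};
\node[jw,minimum width=.5cm] at (.35,.85) {};
\node[jw,minimum width=.5cm] at (.35,-.85) {};
\node[right] at (.35,.5) {$n$};
\node[right] at (.35,-.5) {$n$};
\end{tikzpicture}.
\]
\end{theorem}

A box labeled $m$ is $JW_m$, and an empty box is a Jones-Wenzl projector of any size. The closed curve in the first identity may be any framed knot in $M$.

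To prove the theorem, we let $\Omega$ be the operation of encircling by a loop and observe that, on $2n-1$ strands,
\[
JW_{2n-1}=\prod_{j=1}^{n-1}\frac{\Omega+q^{2j}+q^{-2j}}{q^{2j}+q^{-2j}-2}.
\]
Apply this polynomial in $\Omega$ to the left side of either identity. It creates $JW_{2n-1}$ and kills the lower terms of $T_n$, so the result is the right side. On the other hand, the loops can be pulled off, which shows that nothing has changed.

We also obtain the other two main results of \cite{HT25}. Put $\hk=n-1+kn$ and $t^{1/2}=(q^{1/2})^{n^2}$. The thick projector $\widetilde{JW_k}$ is the projector on $k$ strands at the parameter $t$, with every strand replaced by a Frobenius strand; see Section \ref{sec:thick}.

\begin{theorem}[Theorem \ref{higher}]
For every $k\geq1$ the projector $JW_{\hk}$ exists. When its last $kn$ strands are grouped into $k$ Frobenius strands, it is locally equal to $JW_{n-1}\otimes\widetilde{JW_k}$ in $\Sq(M)$.
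\end{theorem}

\begin{theorem}[Theorem \ref{frobenius}]
The assignment $L\mapsto L^{[T_n]}$ defines a linear map $\mathcal{S}_t(M)\to\Sq(M)$, the Chebyshev-Frobenius homomorphism of \cite{BW16}.
\end{theorem}

\subsection{Sources of the method}

The identities, the green strand notation and the thick projectors are due to Higgins and Tambe. We also borrow two of their ideas in the last two sections: computing a partial trace of $JW_{\hk}$ with green strands, and adding an auxiliary $JW_{n-1}$ that is canceled afterwards. No result of \cite{HT25} is assumed.

The closest precedent for our method is the work of L\^e \cite{Le15}. It contains Lemma \ref{triangular} and our proof of the knot case of Lemma \ref{transparent}, and uses both to reprove the theorem of Bonahon-Wong. Transparency itself originates in \cite{BW16}, and a version for arcs appears in \cite{LP19}. Threading a loop by a product of linear factors in order to kill small colors is a familiar device \cite{BHMV92}. In particular, our polynomial is an odd analogue of the polynomials of Habiro studied in \cite{Mas03}. The loop $\Omega$ is also a standard tool for separating blocks of Temperley-Lieb algebras \cite{RSA14}, and the existence of $JW_{\hk}$ goes back to \cite{GW93}. What we add is that the two sides of a Steinberg identity are two evaluations of one encircled diagram.

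\section{Skein modules and Chebyshev threadings}

Fix a square root $A=q^{1/2}$ and put $\epsilon=q^n=A^{2n}\in\{-1,1\}$. The module $\Sq(M)$ is spanned over $\mathbb{C}$ by isotopy classes of framed links in $M$, subject to
\[
\sigma=A\,\Id_2+A^{-1}e,\qquad \bigcirc=-(q+q^{-1}).
\]
Here $\sigma$ is the positive crossing of two vertical strands and $e$ is a cup above a cap. A positive curl contributes the factor $-A^3$. We also allow tangles with fixed endpoints on $\partial M$, and all our local identities hold in this generality.

Threading a polynomial $\sum a_ix^i$ along a framed knot means taking the sum of $a_i$ times $i$ parallel copies of the knot. A link is threaded one component at a time. The Chebyshev polynomials are given by $T_0=2$, $T_1=x$ and $T_m=xT_{m-1}-T_{m-2}$. By induction,
\begin{equation}\label{cheb}
T_n(u+u^{-1})=u^n+u^{-n},\qquad T_n\in x^n+\operatorname{span}\{x^{n-2},x^{n-4},\dots\}.
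\end{equation}

\section{Temperley-Lieb category and the encircling loop}

Let $\TL_{a,b}$ be the skein module of a thickened rectangle with $a$ points on the bottom and $b$ on the top. We write $yz$ for $y$ stacked on $z$, and $y\otimes z$ for $y$ placed to the left of $z$. The planar matchings form a basis. An arc of a matching is a \emph{cap} if it joins two bottom points, a \emph{cup} if it joins two top points, and a \emph{through strand} otherwise. A \emph{turnback} is a cap or cup on adjacent points.

Let $I_m$ be the span, in each $\TL_{a,b}$, of the matchings whose number of through strands is one of $m,m-2,m-4,\dots$. It is an ideal under composition, and $I_m=0$ for $m<0$.

For $y\in\TL_{m,m}$ let $\iota(y)$ be the coefficient of $\Id_m$ in $y$. The map $\iota$ is multiplicative. A \emph{Jones-Wenzl projector} is an element $JW_m\in\TL_{m,m}$ with $\iota(JW_m)=1$ that is killed by every turnback attached to its top or bottom. Thus
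\begin{equation}\label{absorb}
y\,JW_m=JW_m\,y=\iota(y)\,JW_m\qquad\text{for all }y\in\TL_{m,m}.
\end{equation}
In particular, $JW_m$ is unique, is idempotent, and absorbs smaller projectors. Wenzl's recursion \cite{Wen87,Lic97} constructs it for $m\leq n-1$.

Suppose that a strand crosses over $m\geq1$ parallel strands, and resolve all $m$ crossings. Two neighboring crossings resolved in opposite ways produce a turnback on the parallel strands. So, apart from terms with such a turnback, only the two uniform resolutions $R_+$ and $R_-$ occur. The same holds for a strand crossing under, and modulo those terms
\begin{equation}\label{two terms}
\text{over}=A^mR_++A^{-m}R_-,\qquad \text{under}=A^{-m}R_++A^mR_-.
\end{equation}

For each $m$, let $\Omega\in\TL_{m,m}$ be $\Id_m$ encircled by a zero-framed horizontal loop. The loop slides from the top of any tangle to its bottom, so $\Omega y=y\Omega$ for all $y\in\TL_{a,b}$. Put
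\[
\lambda_m=-(q^{m+1}+q^{-m-1}),\qquad\text{so that}\qquad\lambda_{m+n}=\epsilon\lambda_m.
\]

\begin{lemma}\label{triangular}
On $m$ strands, $\iota(\Omega)=\lambda_m$. Consequently $(\Omega-\lambda_m)I_m\subset I_{m-2}$.
\end{lemma}

\begin{proof}
For $m=0$ the first claim is the loop relation. For $m\geq1$, apply (\ref{two terms}) to the front half of the loop. A turnback slides clear of the back half, so these terms do not contribute to $\iota$. The resolution $R_\pm$ gives a braid in which one outer strand makes a curl and passes behind the other $m-1$ strands, with all crossings of sign $\pm$. It contributes $A^{\pm m}(-A^{\pm3})A^{\pm(m-1)}=-q^{\pm(m+1)}$. This proves the first claim.

A matching with exactly $m$ through strands factors as $y\,\Id_m\,z$, and $(\Omega-\lambda_m)yz=y(\Omega-\lambda_m)z$ lies in $I_{m-2}$ by the first claim. The other matchings in $I_m$ already lie in the ideal $I_{m-2}$.
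\end{proof}

\section{The projector $JW_{2n-1}$ as a threaded loop}

We have $\lambda_{2n-1}=-2$ and $\lambda_{2n-1-2j}=-(q^{2j}+q^{-2j})$. These numbers differ for $1\leq j\leq n-1$, because $q^{2j}\neq1$. We may therefore define
\[
p(z)=\prod_{j=1}^{n-1}\frac{z-\lambda_{2n-1-2j}}{\lambda_{2n-1}-\lambda_{2n-1-2j}},\qquad\text{so that}\qquad p(\lambda_{2n-1})=1.
\]
The element $p(\Omega)$ is the encircling loop threaded by $p$.

\begin{lemma}\label{loop projector}
On $2n-1$ strands, $p(\Omega)$ is the projector $JW_{2n-1}$. On $2n-3,2n-5,\dots,1$ strands, $p(\Omega)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{triangular}, the successive factors of $p(\Omega)$ map
\[
I_{2n-3}\to I_{2n-5}\to\cdots\to I_{-1}=0.
\]
So $p(\Omega)$ kills $I_{2n-3}$, and it does so from either side because it commutes with every morphism. This ideal contains the turnbacks on $2n-1$ strands, as well as $\Id_{2n-3},\Id_{2n-5},\dots,\Id_1$. Finally, on $2n-1$ strands $\iota(p(\Omega))=p(\lambda_{2n-1})=1$.
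\end{proof}

\section{Green strands and the first Steinberg identities}

\begin{notation}
Following \cite{HT25}, our diagrams in $M$ may contain ordinary black strands, Jones-Wenzl boxes, and \emph{green strands} of two types. A green framed knot $K$ stands for $K^{[T_n]}$. A green framed arc stands for $n$ parallel copies of itself, and each of its ends must be attached to $n$ consecutive points on the top or the bottom of a box. For linear combinations $X,Y$ of pictures in a ball, we write $X\doteq Y$ if they give the same element of $\Sq(M)$ for every $M$ and every completion outside the ball to such a diagram. We write $g$ for one vertical green segment.
\end{notation}

\begin{lemma}\label{transparent}
Changing a crossing between a black strand and a green strand multiplies a diagram by $\epsilon$.
\end{lemma}

\begin{proof}
Since $A^{-n}=\epsilon A^n$, it suffices to find $R_+$ and $R_-$ for which both equations (\ref{two terms}) hold exactly, with $m=n$.

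If the green strand is an arc, every turnback slides along it to a box and vanishes. So the uniform resolutions will do.

If it is a knot, view it as the core of a thickened annulus which the black strand crosses radially. Multiply tangles in the annulus by concentric gluing. The two resolutions of a radial arc crossing one copy of the core are mutually inverse spirals $u$ and $u^{-1}$. A radial arc passing over $i$ copies of the core is then $(Au+A^{-1}u^{-1})^i$, and one passing under them is $(A^{-1}u+Au^{-1})^i$. By (\ref{cheb}), we may take $R_\pm=u^{\pm n}$.
\end{proof}

The two identities of Theorem \ref{intro first} are the cases of the next theorem in which $g$ lies on a knot and on an arc.

\begin{theorem}\label{first}
We have $JW_{n-1}\otimes g\doteq JW_{2n-1}$, where the last $n$ strands on each side of $JW_{2n-1}$ leave it as a green strand.
\end{theorem}

\begin{proof}
We show that
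\[
\apart\quad\doteq\quad\ringed\quad\doteq\quad\merged\;.
\]
For the first equality, consider a single loop around $JW_{n-1}\otimes g$. Unhooking it from the green strand costs $\epsilon$, by Lemma \ref{transparent}. It then encircles only $JW_{n-1}$, and removing it costs $\lambda_{n-1}$, by (\ref{absorb}) and Lemma \ref{triangular}. So each loop contributes $\epsilon\lambda_{n-1}=\lambda_{2n-1}$, and the threaded loop contributes $p(\lambda_{2n-1})=1$.

For the second equality, expand the green strand in the middle diagram. It becomes $n$ parallel strands, together with terms having $n-2,n-4,\dots$ parallel strands if it is a knot. By Lemma \ref{loop projector}, the threaded loop kills the latter terms. In the leading term it becomes $JW_{2n-1}$, which absorbs $JW_{n-1}$.
\end{proof}

\begin{example}
Let $q=\sqrt{-1}$, so that $n=2$, and write $e_i$ for $e$ placed on strands $i$ and $i+1$. On three strands, $p(\Omega)=(2-\Omega)/4=\Id_3-e_1e_2-e_2e_1$. Closing the last two strands along a knot leaves one strand beside the knot threaded by $x^2-1-1=T_2$.
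\end{example}

\section{Thick projectors and the higher Steinberg identities}\label{sec:thick}

Recall that $t=q^{n^2}=\epsilon^n$. If $n$ is even then $\epsilon=-1$, by the minimality of $n$. Hence in all cases
\begin{equation}\label{sign}
(-1)^n\epsilon=-t.
\end{equation}
At the parameter $t=\pm1$ the quantum integers $[k]_t=kt^{k-1}$ are nonzero for $k\geq 1$, so all Jones-Wenzl projectors exist. Denote them by $f_k$, and put $c_k=[k]_t/[k+1]_t$. We use the classical formulas \cite{Wen87,Lic97}
\begin{equation}\label{wenzl}
\begin{aligned}
f_{k+1}&=f_k\otimes\Id_1+c_k\,(f_k\otimes\Id_1)\,e_k\,(f_k\otimes\Id_1),\\
\operatorname{tr}(f_k)&=-c_k^{-1}f_{k-1},
\end{aligned}
\end{equation}
where $k\geq1$ and $\operatorname{tr}$ closes the last strand on the right.

\begin{notation}
For a Temperley-Lieb morphism $y$ at the parameter $t$, let $\widetilde y$ be obtained by expanding $y$ in planar matchings and coloring all strands green. The \emph{thick projector} is $\widetilde{JW_k}=\widetilde{f_k}$. Diagrams containing several thick projectors are interpreted by expanding each of them.
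\end{notation}

By (\ref{cheb}) and (\ref{sign}), a trivial green circle has the value
\begin{equation}\label{circle}
T_n(-q-q^{-1})=2(-1)^n\epsilon=-(t+t^{-1}).
\end{equation}
So $y\mapsto\widetilde y$ respects composition and $\operatorname{tr}$, and the formulas (\ref{wenzl}) hold locally for thick projectors.

Suppose that $k\geq1$ and that $JW_{\hk}$ exists. Put $P_r=JW_{\hk}\otimes\Id_r$. Let $\alpha\in\TL_{\hk+n,\hk-n}$ be $P_n$ with $n$ nested caps attached to its last $2n$ top points. Let $\beta\in\TL_{\hk-n,\hk+n}$ be $P_n$ with $n$ nested cups attached to its last $2n$ bottom points.

\begin{lemma}\label{count}
Let $0\leq r\leq n$, and let $y\in I_{\hk-n}$ have $\hk+r$ bottom points. If $r<n$ then $yP_r=0$. If $r=n$ then $yP_n=y'\alpha$ for some $y'$.
\end{lemma}

\begin{proof}
We may assume that $y$ is a matching with $yP_r\neq0$. It has at least $(n+r)/2$ caps. None has both ends on $JW_{\hk}$, so each has its right end among the last $r$ points. Hence $r=n$ and there are exactly $n$ caps, ending at the last $n$ points. Planarity forces them to be the nested caps of $\alpha$.
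\end{proof}

\begin{theorem}\label{higher}
For every $k\geq0$ the projector $JW_{\hk}$ exists, and
\[
JW_{n-1}\otimes\widetilde{JW_k}\doteq JW_{\hk},
\]
where the last $kn$ strands on each side of $JW_{\hk}$ leave it as $k$ green strands.
\end{theorem}

\begin{proof}
The case $k=0$ is trivial, and the case $k=1$ is Lemma \ref{loop projector} with Theorem \ref{first}. Let $k\geq1$ and assume the cases $k-1$ and $k$. Put $\omega=p(\epsilon^k\Omega)$. This is a scalar multiple of $\prod_{j=1}^{n-1}(\Omega-\lambda_{\hk+n-2j})$, and it takes the value $1$ when $\Omega$ is replaced by $\lambda_{\hk+n}$. By Lemma \ref{triangular},
\begin{equation}\label{drop}
\omega\,I_{\hk+n-2}\subset I_{\hk-n}.
\end{equation}
We first show that
\[
F=\omega\,(P_n+c_k\,\beta\alpha)
\]
is the projector on $\hk+n=\widehat{k+1}$ strands. We have $\iota(F)=1$, since $\iota(\beta\alpha)=0$.

The element $\alpha\beta$ is $JW_{\hk}$ with its last $n$ strands closed on the right. By absorption we may attach $JW_{\widehat{k-1}}$ above and below it, after which the last $kn$ strands of $JW_{\hk}$ form green arcs. Now apply the case $k$, the trace formula in (\ref{wenzl}), and the case $k-1$. This gives
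\[
\alpha\beta=-c_k^{-1}JW_{\widehat{k-1}}.
\]
By absorption, it follows that $\alpha\beta\alpha=-c_k^{-1}\alpha$ and $F\beta=\omega(\beta-\beta)=0$.

Let $\kappa$ be a turnback attached to the top of $F$. Then $\kappa F$ lies in $I_{\hk-n}$ by (\ref{drop}), and $\kappa F=\kappa FP_n$. So $\kappa F=y'\alpha$ by Lemma \ref{count}, and
\[
0=\kappa F\beta\alpha=y'\alpha\beta\alpha=-c_k^{-1}\kappa F.
\]
The same argument upside down treats turnbacks on the bottom. Thus $F=JW_{\widehat{k+1}}$.

Next consider the green version of $P_n+c_k\beta\alpha$, namely
\[
G=JW_{\hk}\otimes g+c_k\,(JW_{\hk}\otimes g)(\Id_{n-1}\otimes\widetilde{e_k})(JW_{\hk}\otimes g).
\]
By the case $k$ and (\ref{wenzl}), we have $G\doteq JW_{n-1}\otimes\widetilde{JW_{k+1}}$. We evaluate $\omega G$ in the two ways used for Theorem \ref{first}.

In both terms, a loop can be unhooked from $g$ and absorbed by $JW_{\hk}$, at a total cost of $\epsilon\lambda_{\hk}=\lambda_{\hk+n}$. Hence $\omega G\doteq G$.

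Now expand the green strands instead. Each green segment of $G$ ends on a box, and so lies on an arc, except for $g$ in the first term. If this segment lies on a knot, the lower terms of $T_n$ contribute multiples of diagrams containing $\omega P_{n-2i}$ with $i\geq1$. These vanish by Lemma \ref{count}, because $\omega\,\Id_{\hk+n-2i}\in I_{\hk-n}$ by (\ref{drop}). What remains is $F$. Hence $\omega G\doteq JW_{\widehat{k+1}}$, which completes the induction.
\end{proof}

\section{The Chebyshev-Frobenius homomorphism}

We finish by reading off the crossing relation for green strands from the case $k=2$ of Theorem \ref{higher}.

\begin{theorem}[Bonahon-Wong \cite{BW16}]\label{frobenius}
Let $t^{1/2}=A^{n^2}$. For every oriented $3$-manifold $M$, there is a linear map $\mathcal{S}_t(M)\to\Sq(M)$ sending each framed link $L$ to $L^{[T_n]}$.
\end{theorem}

\begin{proof}
The loop relation is (\ref{circle}). Let $\widetilde\sigma$ denote the positive crossing of two green strands. By (\ref{absorb}), the projector $JW_{\widehat2}$ absorbs $\Id_{n-1}\otimes\widetilde\sigma$ with the factor $A^{n^2}=t^{1/2}$. Since $f_2=\Id_2+\frac1{2t}e$, Theorem \ref{higher} turns this statement into
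\[
JW_{n-1}\otimes\Bigl(\widetilde\sigma+\frac1{2t}\,\widetilde\sigma\,\widetilde e\Bigr)\doteq t^{1/2}\,JW_{n-1}\otimes\Bigl(\widetilde{\Id_2}+\frac1{2t}\,\widetilde e\Bigr).
\]
The picture $\widetilde\sigma\,\widetilde e$ is $\widetilde e$ with a negative curl. On a green arc, such a curl is a negative full twist of $n$ strands with a negative curl on each. By (\ref{absorb}) and (\ref{sign}), it contributes
\[
A^{-n(n-1)}(-A^{-3})^n=(-1)^n\epsilon\,t^{-1/2}=-t^{1/2}.
\]
Theorem \ref{first} lets us make the curled strand an arc by merging it with the adjacent $JW_{n-1}$, and separate the two again once the curl is removed. Therefore
\begin{equation}\label{crossing}
JW_{n-1}\otimes\bigl(\widetilde\sigma-t^{1/2}\,\widetilde{\Id_2}-t^{-1/2}\,\widetilde e\,\bigr)\doteq0.
\end{equation}

It remains to cancel $JW_{n-1}$. Let $L,L_0,L_\infty$ be links that agree outside a ball $B$ and equal $\sigma,\Id_2,e$ inside it. A regular neighborhood of $B\cup L$ has the form $\Sigma\times[0,1]$, where every component of the oriented surface $\Sigma$ has boundary. It suffices to show that
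\[
Y=L^{[T_n]}-t^{1/2}L_0^{[T_n]}-t^{-1/2}L_\infty^{[T_n]}
\]
vanishes in $\Sq(\Sigma\times[0,1])$. In the component containing $B$, place $JW_{n-1}$ in a small half-disk along $\partial\Sigma$, with its $2n-2$ endpoints on $\partial\Sigma$. Dragging this box to $B$ and applying (\ref{crossing}) gives $Y\sqcup JW_{n-1}=0$.

The skein module of a thickened surface with fixed endpoints has a basis consisting of the isotopy classes of crossingless diagrams without trivial loops \cite{PS00,SW07}. For a basis multicurve $\gamma$, the coefficient of $\gamma\sqcup\Id_{n-1}$ in $Y\sqcup JW_{n-1}$ equals the coefficient of $\gamma$ in $Y$. Hence $Y=0$.
\end{proof}

\end{document}
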